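# Three Transitions in a Reentrant Heisenberg Spin Glass: Static Canting without Critical Slowing Down

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite-range Heisenberg model with site frustration and weak random bonds, under Landau–Lifshitz–Gilbert dynamics. We prove that it has three distinct thermodynamic transitions, $T_c>T_{xy}>T_f$. At $T_{xy}$, static order that does not contribute to the magnetization appears continuously, while the local spectral density stays bounded at every frequency. At $T_f$, whose position we determine exactly, the integrated autocorrelation time diverges at least as $(T-T_f)^{-1}$. The separation of static onset from dynamic anomaly seen by muon spin relaxation in amorphous FeMn can thus be an equilibrium property of isotropic exchange.

---

A ferromagnet can be frustrated in two ways. In *bond* frustration, the exchange constants fluctuate from pair to pair. In *site* frustration, they are set by the kinds of atoms involved, as when Mn is substituted for Fe [1–3]. Either mechanism can produce static spin components transverse to the magnetization $M$, and a real alloy contains both.

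The standard mean-field theory includes only bond frustration [4]. Its transverse freezing at $T_{xy}$ is a spin-glass instability, of the kind that brings critical slowing down [5]. Replica symmetry breaks at the same temperature, so the onset of strong irreversibility at $T_f<T_{xy}$ is only a crossover [6].

Gingras *et al.* [7] observed the opposite in a-Fe$_{1-x}$Mn$_x$. Extra static order set in at $T_{xy}$ with no anomaly in the muon relaxation rate $\lambda$, and $\lambda$ peaked at $T_f$. They suggested that the two temperatures are distinct thermodynamic features. Ryan *et al.* later found that the static and dynamic signatures coincide in bond-frustrated a-FeZr [8], and treated FeMn glasses as site frustrated [3]. Simulations of site-frustrated magnets do show a canted phase [1,2]. To our knowledge, however, no Heisenberg model has been shown to have the pattern of Ref. [7]. This leaves a question of principle:

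> *Can transverse static order appear at a true phase transition without critical slowing down, and be followed by a second true transition at which the spins do slow down?*

We prove that it can. Recent rigorous work has settled the Almeida–Thouless line for Ising spins [9] and treated vector spins with site couplings at high temperature [10]. We need to follow a noncollinear Heisenberg state all the way to its glass instability. The main new tool is a sharp inequality for one anisotropic spin, which makes a second-moment argument of the type used in Refs. [11] exact up to that instability.

Consider $N$ unit vectors $S_i\in\mathbb R^3$ in four classes $\ell=F,+,-,0$, with positive fractions $p_F$, $p_+=p_-=p_M/2$ and $p_0$. The Hamiltonian is

$$H=-\tfrac12\sum_{i,j}J_{ij}\,S_i\cdot S_j,\qquad J_{ij}=\frac{u_i\cdot u_j}{N}+J\,(PGP)_{ij}. \tag{1}$$

The first term is site disorder of the Mattis–Luttinger type [12], with

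$$u_F=(a,0),\qquad u_\pm=(-b,\pm c),\qquad u_0=(\delta J,0).$$

Class $F$ represents Fe. Classes $\pm$ represent Mn atoms with competing antiferromagnetic couplings. Class $0$ consists of loose spins whose molecular field nearly cancels, as in Ref. [13]. With $a,b,c>0$ and $d=c^2-b^2$, we assume

$$d>ab,\qquad p_Fab<p_Md<p_Fa^2. \tag{2}$$

An example is $a=c=1$, $b=0.2$, $p_F=0.6$, $p_M=0.3$.

The second term in Eq. (1) is bond disorder and acts on all spins. The matrix $G$ is symmetric and Gaussian, with independent centered entries of variance $(1+\delta_{ij})/N$ for $i\le j$. The projector $P$ subtracts class averages:

$$X_i\equiv(PS)_i=S_i-m_{\ell(i)},$$

where $m_\ell$ is the mean spin of class $\ell$. The net exchange of a spin with each class is therefore carried entirely by the site term.

We write $\langle\cdot\rangle$ and $[\cdot]$ for thermal and disorder averages, $\beta=1/T$ and $\theta=\beta^2J^2$. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ the operator norm. Regarding $X$ as an $N\times3$ matrix, the glass overlap of two replicas is $R=X^TX'/N$.

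The spins precess and relax with damping $\alpha>0$, according to the generator [14]

$$\mathcal Lf=\sum_i\Big\{(S_i\times\nabla_iH)\cdot\nabla_if+\alpha T\big(\nabla_i^2f-\beta\nabla_iH\cdot\nabla_if\big)\Big\}.$$

The site-averaged equilibrium autocorrelation function splits exactly into a class-mean part and

$$C_N(t)=N^{-1}\sum_i[\langle X_i(0)\cdot X_i(t)\rangle].$$

As $N\to\infty$ the class-mean part becomes the static moment $\Delta^2=\sum_\ell p_\ell|m_\ell|^2$. Define

$$\tau_N(s,\omega)=\int_0^\infty e^{-st}\cos(\omega t)\,C_N(t)\,dt.$$

Let $\tau^+(\omega)$ and $\tau^-(\omega)$ be its upper and lower limits as $N\to\infty$ and then $s\downarrow0$. In the usual golden-rule description, $\lambda$ is proportional to $\tau$ at the muon Larmor frequency, and the static depolarization rate is proportional to $\Delta$.

**Theorem.** *Assume (2) and fix $T^*>(p_Fa^2+p_Mb^2)/3$. For all sufficiently small $J>0$ and $|\delta|$, there are temperatures $T^*>T_c>T_{xy}>4J/3>T_f>0$ with the following properties.*

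*(i) For $T_f<T\le T^*$, $N^{-1}[\ln Z]$ converges to the function $\Phi$ of Eq. (6), the class means concentrate on one $O(3)$ orbit, and $R\to0$. The state is paramagnetic above $T_c$, a collinear ferromagnet between $T_c$ and $T_{xy}$, and a coplanar canted ferromagnet below $T_{xy}$. The transverse part of $\Delta^2$ grows linearly in $T_{xy}-T$. The specific heat jumps at $T_c$ and at $T_{xy}$.*

*(ii) For $4J/3<T\le T^*$, and so on both sides of $T_{xy}$, every frequency $\omega$ satisfies*

$$\tau^+(\omega)\le\frac{1}{\alpha\,(T-4J/3)}. \tag{3}$$

*(iii) Let $v_\ell$ be the variance of a class-$\ell$ spin along a direction normal to the static moments, computed from Eq. (6), and let $K=\sum_\ell p_\ell v_\ell^2$. Then $T_f$ is determined by $\theta K=1$, which gives $T_f=\frac13J\sqrt{p_0}\,\{1+O(J+\delta^2)\}$. For $T_f<T\le T^*$,*

$$\tau^-(0)\ge\frac{\alpha}{2T(1+\alpha^2)}\,\frac{K}{1-\theta K}, \tag{4}$$

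*and the right side diverges as $(T-T_f)^{-1}$.*

*(iv) $\Phi$ is analytic across $T_f$, but $\limsup N^{-1}[\ln Z]<\Phi$ just below $T_f$. Thus $T_f$ is a thermodynamic singularity. If $\delta=0$ and $T<p_0^{3/2}J/18$, there is glass order: $\liminf[\langle|R|^2\rangle]>0$.*

We first solve the annealed model, then show that it is exact down to $T_f$, and finally treat the dynamics. Below, $c_0$ and $C$ are positive constants that may change from line to line, and $dS$ is the uniform probability measure.

Introduce the pair of vectors $\phi=(\phi_1,\phi_2)=N^{-1}\sum_iu_i\otimes S_i$ and the matrix $\Xi=X^TX/N$. The bond energies of two configurations have covariance $NJ^2|R|^2/2$. Hence

$$[Z]=\int dS\,\exp N\big(\tfrac12\beta|\phi|^2+\tfrac14\theta|\Xi|^2\big). \tag{5}$$

Apply Sanov's theorem and Varadhan's lemma, and write each square as a maximum of linear functions. Then $N^{-1}\ln[Z]$ tends to

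$$\Phi=\max_{\phi,\Xi}\Big\{\sum_\ell p_\ell W(\beta h_\ell,\theta\Xi)-\tfrac12\beta|\phi|^2-\tfrac14\theta|\Xi|^2\Big\}. \tag{6}$$

Here $h_\ell=u_{\ell1}\phi_1+u_{\ell2}\phi_2$. We may restrict $\phi$ to a fixed ball and $\Xi$ to $0\le\Xi\le2$. The single-spin function is

$$W(k,\Gamma)=\max_\nu\big\{-I(\nu)+k\cdot m+\tfrac12\operatorname{tr}(\Gamma\operatorname{Cov}\nu)\big\},$$

where $\nu$ is a law on the sphere with mean $m$ and relative entropy $I(\nu)$.

For $\Gamma\ge0$ this problem is strictly concave, and its maximizer is

$$d\nu\propto\exp\{k\cdot S+\tfrac12(S-m)\cdot\Gamma(S-m)\}\,dS. \tag{7}$$

The equation for $m$ has the invertible Jacobian $1+(\operatorname{Cov}\nu)\Gamma$, so $W$ is analytic. Also $W(k,0)=\psi(|k|)$, where

$$\psi(z)=\ln\frac{\sinh z}{z}=\sum_{n\ge1}\ln\Big(1+\frac{z^2}{\pi^2n^2}\Big),\qquad L=\psi'.$$

Let $f(\phi)$ be $T$ times the braces in Eq. (6), maximized over $\Xi$.

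At $J=0$, $f$ becomes $f_0=T\sum_\ell p_\ell\psi(\beta|h_\ell|)-|\phi|^2/2$. The quantities $|h_F|^2$ and $|h_\pm|^2$ are linear coordinates on the Gram matrix of $(\phi_1,\phi_2)$, and $\psi(\sqrt z)$ has negative second derivative. So $f_0$ is strictly concave in the Gram matrix, and the symmetry $+\leftrightarrow-$ forces $\phi_1\cdot\phi_2=0$. Set $x=|\phi_1|^2$, $y=|\phi_2|^2$ and $\chi_\ell=L(\beta|h_\ell|)/|h_\ell|$, and use the subscript $M$ for either Mn class. Then

$$2\partial_xf_0=p_Fa^2\chi_F+p_Mb^2\chi_M-1,\qquad 2\partial_yf_0=p_Mc^2\chi_M-1.$$

By (2), $x$ becomes nonzero first, at $T=(p_Fa^2+p_Mb^2)/3$.

Both derivatives vanish when $|h_\ell|=\kappa_\ell L(\beta|h_\ell|)$, with $\kappa_F=p_Fa^2c^2/d$ and $\kappa_M=p_Mc^2<\kappa_F$. This solution has $y>0$ exactly when $|h_M|/|h_F|>b/a$. The ratio starts at $\kappa_M/\kappa_F>b/a$ when $T=0$ and reaches zero at $T=\kappa_M/3$.

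The ratio has negative derivative in between. Indeed,

$$-\frac{d\ln|h_\ell|}{d\ln T}=\frac{\epsilon}{1-\epsilon},\qquad \epsilon(z)=\frac{zL'(z)}{L(z)},\quad z=\beta|h_\ell|.$$

The Mn class has the smaller $z$, so it suffices to show $\epsilon'<0$. From $L'=1-L^2-2L/z$ we get $z\epsilon'=(1-\epsilon)(2+\epsilon)-2zL\epsilon$, which is negative for small $z$. At a first zero its derivative would be $-2\epsilon(zL)'<0$, which is impossible.

There is therefore a single canting temperature. At both transitions the relevant derivative of $f_0$ has a simple zero in $T$. Whenever $x>0$,

$$M/\sqrt x=p_Fa\chi_F-p_Mb\chi_M\ge(d-ab)/(ac^2)>0.$$

We now restore $J$, for all $T\le T^*$ with $\theta\le10/p_0$. Fix a small $T_*$ below the canting temperature, then take $\delta$ and $J$ small.

For $T\ge T_*$, $\theta$ is small. After division by $\theta$, the $\Xi$-dependent part of Eq. (6) is a small analytic perturbation of a strictly concave quadratic. It has a unique maximizer, which is analytic in the parameters. Thus $f$ is analytic and $O(3)$-invariant. It is therefore an analytic function of the Gram matrix, $T$, $J$ and $\delta$ [15], and it reduces to $f_0$ at $J=0$.

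For $T\le T_*$, $\theta$ need not be small, and we use the bound

$$\ln\int dS\,e^{S\cdot ES/2}\le|E|^2/42\qquad(E=E^T,\ \operatorname{tr}E=0). \tag{8}$$

To prove it, let $\xi=S\cdot ES/2$ and $z=|E|/\sqrt6$, so that $|\xi|\le z$. The first four moments of $\xi$ are $0$, $z^2/5$, $\operatorname{tr}E^3/105\le2z^3/35$, and $3z^4/35$. Therefore

$$\int dS\,e^\xi\le1+\frac{z^2}{10}+\frac{z^3}{105}+\frac3{35}\sum_{n\ge4}\frac{z^n}{n!}.$$

The odd part of the last sum is at most its even part, and $z^3/105\le3z^2/70+z^4/1890$. The resulting even series is bounded term by term by $e^{z^2/7}$, which proves (8).

In this range $|f-f_0|\le C\theta T\le C'J$. Maximizing values of $\phi$ are thus close to those of $f_0$, where $h_F$ and $h_\pm$ are bounded away from zero. For these three classes, Laplace's method shows that $W(\beta h,\theta\Xi)-\psi(\beta|h|)$ is smooth up to $T=0$ and is $O(\theta T)$. For class 0, $\beta h_0=\delta\sqrt\theta\,\phi_1$, and $W$ is even in $k$. The $\Xi$-dependent part of Eq. (6), divided by $\theta$, is then

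$$\frac{p_0}{\theta}\ln\int dS\,e^{\theta S\cdot\Xi S/2}-\frac{|\Xi|^2}{4}+O(T+\delta^2), \tag{9}$$

with the same error bound on derivatives in $\Xi$ and $\phi$.

By (8) and $p_0\theta\le10$, the explicit part of (9) lies at least $|\Xi-p_0/3|^2/84$ below its value at $\Xi=p_0/3$ (times the identity). So the maximizer is again unique and nondegenerate, with $\Xi=p_0/3+O(T+\delta^2)$. Moreover, $f-f_0$ is a constant plus a term that is $O(J)$ in $C^2$.

In both ranges, concavity in the Gram matrix survives near the maximizer, which is unique up to $O(3)$. The two simple zeros persist and define $T_c$ and $T_{xy}$. The implicit function theorem gives linear onsets of $x$ and $y$, jumps in $\partial_T^2\Phi$, and analyticity elsewhere. The magnetization stays positive and, by symmetry, parallel to $\phi_1$. The transverse static moment is $\Delta_\perp^2=y/(c^2p_M)$.

To pass from the annealed to the quenched model we need the following inequality. It is a Heisenberg counterpart of the Kearns–Saul bound for an Ising spin [16]. Its constant is an actual variance, so nothing is lost in the direction that will freeze.

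**Lemma.** *There is $B_*>0$ with the following property. Let $d\nu\propto e^{k\cdot S-S\cdot BS/2}dS$, with $B\ge0$ and $\|B\|\le B_*$. Suppose a unit vector $e$ satisfies $Be=0$ and $k\cdot e=0$. Let $m$ be the mean of $\nu$ and $v=\int(e\cdot S)^2d\nu$. Then, for every $w\in\mathbb R^3$,*

$$\int e^{w\cdot(S-m)}d\nu\le e^{v|w|^2/2}. \tag{10}$$

*In particular, $\operatorname{Cov}\nu\le v$.*

*Proof.* Choose axes with $B=\operatorname{diag}(B_1,B_2,0)$ and $e$ along the third axis. Put $\Lambda=\max(1,|k|)$. The logarithm of the partition function in a field $k'$ is even in each component of $k'$. Write it as

$$F(U,V_1,V_2)=\psi(\Lambda\sqrt U)+r(U,V_1,V_2),\qquad U=\frac{|k'|^2}{\Lambda^2},\quad V_\mu=\frac{k_\mu'^2}{\Lambda^2}.$$

Let $\delta F$, $\delta U$ and $\delta V_\mu$ be the increments from $k$ to $k+w$, and let $F_\mu=\partial F/\partial V_\mu$. At $k$ we have $v=2F_U/\Lambda^2$. So (10) is equivalent to

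$$\delta F-F_U\,\delta U-\sum_{\mu=1,2}F_\mu\,\delta V_\mu\le-\sum_{\mu=1,2}F_\mu\,w_\mu^2/\Lambda^2, \tag{11}$$

with derivatives evaluated at $k$.

First suppose $|\delta U|\le\frac12$. Then either $\Lambda=1$ and $U\le\frac32$, or $\frac12\le U\le\frac32$. On these convex regions, $r$ is smooth in $(U,V,B)$, with bounds uniform in $\Lambda$. For large $\Lambda$ this follows from Laplace's method, which gives smoothness in $(k'/\Lambda,1/\Lambda)$, together with evenness. Since $r=0$ at $B=0$, the series for $\psi$ gives $F_{UU}\le-c_0$ for small $B$.

If $B_\mu=0$, rotational symmetry in the $(\mu,3)$ plane gives $F_\mu=0$. Hence $F_\mu=-B_\mu n_\mu$ with $n_\mu$ smooth. First-order perturbation theory gives, at $B=0$,

$$n_\mu=\frac{1-3L(z)/z}{2U}\ge c_0,\qquad z=\Lambda\sqrt U,$$

which does not depend on $V$. Using also $F_{\mu\mu'}=F_{\mu'\mu}$, we obtain for small $B$

$$-F_\mu\ge c_0B_\mu,\qquad |F_{U\mu}|\le CB_\mu,\qquad |F_{\mu\mu'}|\le C\|B\|\sqrt{B_\mu B_{\mu'}}.$$

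By Taylor's formula and completion of the square in $\delta U$, the left side of (11) is at most $C\|B\|\sum_\mu B_\mu\,\delta V_\mu^2$. Since $\delta V_\mu^2\le Cw_\mu^2/\Lambda^2$, this proves (11) for small $B_*$.

Now suppose $|\delta U|>\frac12$. By concavity, the $\psi$ term contributes at most $-c_0|\delta U|$ to the left side of (11). The $r$ term contributes at most $C\|B\|\,|\delta U|$, because $|r|\le\|B\|/2$ everywhere and $|\delta V_\mu|\le2+|\delta U|$. For small $B_*$ the left side is negative, while the right side is nonnegative. ∎

The Lemma applies to the maximizing laws $\nu_\ell$ of Eq. (7). To see this, fix the maximizing $\phi$ and a unit vector $e$ normal to $\phi_1$ and $\phi_2$. The maximizing $\Xi$ is a fixed point of the map $\Xi\mapsto\sum_\ell p_\ell\operatorname{Cov}\nu_\ell$.

For $T\ge T_*$ this map is a contraction, because $\theta$ is small. For $T\le T_*$ it contracts a small ball around $p_0/3$, since its derivative there has norm close to $p_0\theta/15\le2/3$. On either domain, $\theta\Xi$ is within $B_*/2$ of a multiple of the identity.

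Suppose $\Xi$ in this domain has $e$ as a top eigenvector. Reflection symmetry then gives $m_\ell\cdot e=0$, and the Lemma applies with $B=\theta(e\cdot\Xi e-\Xi)$. It shows that the image of $\Xi$ also has $e$ as a top eigenvector. These matrices form a nonempty closed invariant set, which must contain the fixed point. Thus each $\nu_\ell$ obeys (10) with $v=v_\ell$.

Since $K\le1$, the equation $\theta K=1$ requires $T\le J$. In that range, (9) gives $K=p_0/9+O(J+\delta^2)$, and also $T\,dK/dT=O(J+\delta^2)$. So $\theta K$ crosses 1 exactly once, with nonzero slope and with $\theta<10/p_0$. This defines $T_f$ as in (iii).

We can now prove (i). Let $\theta K<1$, and let $\nu$ be the product of the maximizing laws. Let $\Omega$ be the set of configurations whose first and second empirical moments in each class are within $\varepsilon$ of those of $\nu$. On $\Omega$, the integrand of Eq. (5) equals $e^{N(\Phi+O(\varepsilon))}d\nu/dS$. The restricted partition function therefore satisfies $[Z_\Omega]=e^{N(\Phi+O(\varepsilon))}$ and

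$$[Z_\Omega^2]\le e^{N(2\Phi+O(\varepsilon))}\iint_{\Omega\times\Omega}e^{N\theta|R|^2/2}\,d\nu\,d\nu'. \tag{12}$$

In (12) we may center $X_i$ at its mean under $\nu$, since this changes $R$ by $O(\varepsilon)$.

Take $\theta'\ge\theta$ with $\theta'K<1$. Write $e^{N\theta'|R|^2/2}$ as the average of $\exp(\sqrt{N\theta'}\operatorname{tr}A^TR)$ over a standard Gaussian $3\times3$ matrix $A$. For $S'\in\Omega$, the integral over $S$ is bounded, by (10), by

$$\exp\Big(\frac{\theta'}{2N}\sum_iv_{\ell(i)}|AX_i'|^2\Big)\le\exp\Big(\frac{\theta'}2\{K+O(\varepsilon)\}|A|^2\Big).$$

The second step uses $\operatorname{Cov}\nu_\ell\le v_\ell$. For small $\varepsilon$, the average over $A$ is finite and independent of $N$.

With $\theta'=\theta$, the Paley–Zygmund inequality shows that $Z\ge e^{N(\Phi-O(\varepsilon))}$ with probability at least $e^{-O(\varepsilon)N}$. Gaussian concentration of $\ln Z$, with $\varepsilon\downarrow0$, then gives $N^{-1}\ln Z\to\Phi$. By Markov's inequality, configurations away from the maximizing orbit have exponentially small Gibbs weight.

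Next take $\theta'>\theta$, and cover the orbit by finitely many rotated copies of $\Omega$. The norm $|R|$ and the annealed two-replica weight are unchanged by separate rotations of the replicas, so the bound applies to every pair of copies. Choosing $\varepsilon\ll\zeta^2$, we get for each $\zeta>0$

$$\langle\mathbf 1\{|R|\ge\zeta\}\rangle\le e^{-c_0N} \tag{13}$$

with probability tending to one. This completes (i).

We turn to the dynamics. Let $\mathcal E(f)=\alpha T\sum_i\langle|\nabla_if|^2\rangle$. For real functions, integration by parts gives

$$-\langle g\,\mathcal Lu\rangle=\alpha T\sum_i\big\langle(\nabla_ig-\alpha^{-1}S_i\times\nabla_ig)\cdot\nabla_iu\big\rangle. \tag{14}$$

It follows that $|\langle g\,(e^{t\mathcal L}-1)g\rangle|\le C\{t\,\mathcal E(g)\langle g^2\rangle\}^{1/2}$. The class means have $\mathcal E=O(1/N)$, so they are static as $N\to\infty$, as stated earlier.

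For a component $f$ of $X_i$, put $u=(s+i\omega-\mathcal L)^{-1}f$. Its contribution to $N\tau_N$ is

$$\tau_f=\operatorname{Re}\langle\bar uf\rangle=s\langle|u|^2\rangle+\mathcal E(u). \tag{15}$$

To prove (ii), we separate the six collective coordinates, which carry the critical slowing down at $T_c$ and $T_{xy}$. Given $S$, draw $\varphi$ from a Gaussian with mean $\phi(S)$ and variance $T/N$ per component. Given $\varphi$, the spins feel only external fields and the coupling $\beta JPGP$, whose spectral width is $w\le4\beta J+o(1)$.

The argument of Bauerschmidt and Bodineau [17] gives, for $w<3$,

$$\operatorname{Var}(u\,|\,\varphi)\le(1-w/3)^{-1}\sum_i\langle|\nabla_iu|^2\rangle_\varphi. \tag{16}$$

We recall it to fix the constant. Shift the coupling so that its spectrum lies in $[0,w]$, and decouple it with a Gaussian field. The spins become conditionally independent, each with covariance at most $L(k)/k\le1/3$. The potential of the Gaussian field then has Hessian at least $1-w/3$. By the Brascamp–Lieb inequality, the variance of the conditional mean of $u$ is at most $(w/3)/(1-w/3)$ times the mean conditional variance.

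It remains to check that one spin in any field $k$ has spectral gap at least 1. This is immediate for nonzero angular momentum about $k$. For an axial eigenfunction $u(z)$, where $z$ is the cosine of the polar angle, the function $\eta=e^{|k|z/2}(1-z^2)u'$ vanishes at $z=\pm1$ and solves

$$-\eta''+\tfrac14|k|^2\eta=E\,\eta/(1-z^2).$$

The ground state of the problem at $k=0$ is $1-z^2$, so the eigenvalue satisfies $E\ge2$. This proves (16).

Put $\gamma=\alpha T(1-w/3)$, and let $\Pi$ denote the conditional average given $\varphi$. Split $\langle\bar uf\rangle$ using $u=(u-\Pi u)+\Pi u$. Equations (15) and (16) and the Cauchy–Schwarz inequality give

$$\tau_f\le\frac{\langle f^2\rangle}{\gamma}+\frac{\langle(\Pi f)^2\rangle}{s}. \tag{17}$$

Summed over sites and components and divided by $N$, the first term is at most $1/\gamma$. The numerator of the second becomes the mean of $\operatorname{tr}R$ for two replicas that share $\varphi$.

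Outside a set of probability $o(1)$, $\varphi$ lies in a fixed ball and its probability density is at least $1/N$. The conditional spin measure is then at most $CN^4$ times the Gibbs measure. By (13), the second term vanishes as $N\to\infty$. Disorder realizations of vanishing probability do not contribute, since $\tau_f\le\langle f^2\rangle/s$. This proves Eq. (3).

For (iii) we use a variational bound of the kind introduced for kinetic Ising models [18], here with precession included. Take $\omega=0$. Since $\langle gf\rangle=\langle g\,(s-\mathcal L)u\rangle$, Eqs. (14) and (15) imply

$$\langle gf\rangle^2\le\{s\langle g^2\rangle+(1+\alpha^{-2})\mathcal E(g)\}\,\tau_f.$$

Choose $g$ to be the matching component of $(AX)_i$, where $A$ is now a bounded real symmetric $N\times N$ matrix depending on $G$. The Dirichlet forms sum to at most $2\alpha T\operatorname{tr}A^2$. Summing and averaging, we find

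$$\tau^-(0)\ge\liminf_{N\to\infty}\frac{\big(N^{-1}[\langle\operatorname{tr}X^TAX\rangle]\big)^2}{2\alpha T(1+\alpha^{-2})\,N^{-1}[\operatorname{tr}A^2]}. \tag{18}$$

We evaluate the numerator by quiet planting [19]. Weight the joint law of $(G,S)$ by $e^{-\beta H}/[Z]$. In this planted law, $S$ has the annealed distribution of Eq. (5), and

$$\beta JG=\beta J\tilde G+\theta XX^T/N, \tag{19}$$

where $\tilde G$ is a copy of $G$ independent of $S$. Above $T_f$ we have $N^{-1}\ln(Z/[Z])\to0$. Any event of exponentially small planted probability therefore has vanishing probability in the true model.

Write $\bar v=\sum_\ell p_\ell v_\ell$. For $\rho>0$ with $\theta\rho^2K<1$, let $D$ be the diagonal matrix with entries $D_\ell=1/(\rho v_\ell)+\theta\rho\bar v$. For $\eta>0$ put

$$Y=(D+i\eta-\beta JG)^{-1},$$

and define $\tilde Y$ in the same way from $\tilde G$.

The mean $[\tilde Y]$ is diagonal, by symmetry. By Pastur's theorem [20], its entries converge to the unique solution with negative imaginary part of

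$$1/q_\ell=D_\ell+i\eta-\theta\bar q,\qquad \bar q=\sum_\ell p_\ell q_\ell.$$

Since $\theta\rho^2K<1$, the implicit function theorem gives

$$q_\ell\to\rho v_\ell,\qquad -\frac{\operatorname{Im}\bar q}{\eta}\to\frac{\rho^2K}{1-\theta\rho^2K}\qquad(\eta\downarrow0). \tag{20}$$

At fixed $\eta$, the matrix $X^T\tilde YX/N$ is a Lipschitz function of $\tilde G$, so it concentrates exponentially. Up to a rotation, its limit as $N\to\infty$ and then $\eta\downarrow0$ is $\rho\mathcal K$, where

$$\mathcal K=\sum_\ell p_\ell v_\ell\operatorname{Cov}\nu_\ell.$$

By the Lemma, $0\le\mathcal K\le K$, and $\mathcal Ke=Ke$.

For $T>T_f$, take $\rho=1$ and $A=\operatorname{Re}Y$. By Eq. (19) and the Woodbury identity, $X^TYX/N$ tends to $\mathcal K(1-\theta\mathcal K)^{-1}$. The trace of this matrix is at least $K/(1-\theta K)$. On the other hand,

$$\frac{\operatorname{tr}A^2}{N}\le\frac{\operatorname{tr}YY^\dagger}{N}=-\frac{\operatorname{Im}\operatorname{tr}Y}{N\eta}\longrightarrow\frac{K}{1-\theta K},$$

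by (20). Substitution in (18) proves Eq. (4).

For (iv), suppose $\theta K>1$ and $\theta\le10/p_0$. We show that the planted configuration creates an outlying eigenvalue, as in the spiked-matrix transition [21]. Choose

$$1/(\theta K)<\rho<1/\sqrt{\theta K}.$$

In the true model, the Sudakov–Fernique inequality compares $\xi\cdot G\xi$ on unit vectors with $2z\cdot\xi/\sqrt N$, where $z$ is standard Gaussian. Completing the square gives

$$\Big[\max_{|\xi|=1}\xi\cdot(\beta JG-D)\xi\Big]\le\frac{\theta\rho}{N}\sum_iv_{\ell(i)}-\theta\rho\bar v=o(1).$$

By concentration, the lowest eigenvalue of $D-\beta JG$ exceeds any fixed negative number with probability tending to one.

In the planted model, use the test vector $\xi=\tilde YXe$, with $e$ normal to the static moments of $S$. By (19) and (20), with exponentially high probability,

$$N^{-1}\xi^\dagger(D-\beta JG)\xi\le\rho K-\theta\rho^2K^2+o(1)<0,$$

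where $o(1)$ is small for small fixed $\eta$ and large $N$. Since $|\xi|^2\le N/\eta^2$, there is an eigenvalue below some fixed $-\zeta<0$.

Typical disorder, which has no such eigenvalue, thus contributes at most $e^{-c_0N}[Z]$ to $[Z]$. Markov's inequality and concentration give $\limsup N^{-1}[\ln Z]<\Phi$. Since $\Phi$ is analytic at $T_f$, the free energy is not.

Finally, let $\delta=0$ and $T<p_0^{3/2}J/18$. We use the energy argument of Ref. [22]. Put $E=T\,\partial_JN^{-1}[\ln Z]$. Gaussian integration by parts and $\|G\|\to2$ give

$$E=\tfrac12\beta J\,[\langle|\Xi|^2-|R|^2\rangle],\qquad E\le[\langle\operatorname{tr}\Xi\rangle]+o(1).$$

Since $|\Xi|^2\ge(\operatorname{tr}\Xi)^2/3$, it follows that

$$[\langle|R|^2\rangle]\ge E\,(E/3-2T/J)-o(1).$$

The function $[\ln Z]$ is convex in $J$. Compare with the weaker coupling $J'=T\sqrt{8/p_0}$, where (i) applies and $\Xi=p_0/3+O(T)$. This gives $\liminf E\ge\beta J'p_0^2/6-O(T)>p_0^{3/2}/3$. The lower bound on $[\langle|R|^2\rangle]$ is then positive, and the Theorem is proved. ∎

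The proof shows why the two lower transitions look different to a local probe. At $T_{xy}$ only a few collective coordinates become slow, and their critical fluctuations carry a vanishing share of the motion of any one spin. At $T_f$ the edge of a continuous band of modes becomes soft. If $c=0$, so that the sites cannot cant, the same proof leaves the static order collinear all the way down to $T_f$. Transverse static order then cannot precede the divergence. This suggests that FeMn [7] and FeZr [8] differ in whether site frustration cants the spins before the random bonds freeze them.

The result has limits. It concerns a model, and does not establish that the alloys follow this mechanism. We have used infinite-range exchange, weak bonds with zero class sums, and a population of loose spins. Equation (3) also holds at $T_c$, so the observed critical peak there requires short-range fluctuations that the model omits. We have not bounded $\tau$ from above between $T_f$ and $4J/3$. Nor have we proved that glass order and irreversibility begin exactly at $T_f$, although replica theory leads one to expect this.

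In conclusion, we have proved that an isotropic Heisenberg magnet with site and bond frustration can have three distinct thermodynamic transitions. Static transverse order develops continuously at $T_{xy}$, where the local spectral density is bounded at all frequencies. The autocorrelation time diverges by the time $T_f$ is reached, and the free energy is singular at $T_f$. The separation of $T_{xy}$ from $T_f$, which Ref. [7] inferred within the time window of one probe, holds in this model in equilibrium and independently of any time window.

---

[1] M. Nielsen, D. H. Ryan, H. Guo and M. Zuckermann, Phys. Rev. B **53**, 343 (1996).

[2] S. Bekhechi and B. W. Southern, cond-mat/0406438; A. D. Beath, Ph.D. thesis, McGill University (2007).

[3] D. H. Ryan *et al.*, Phys. Rev. B **67**, 104404 (2003).

[4] M. Gabay and G. Toulouse, Phys. Rev. Lett. **47**, 201 (1981).

[5] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982).

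[6] D. M. Cragg, D. Sherrington and M. Gabay, Phys. Rev. Lett. **49**, 158 (1982).

[7] M. J. P. Gingras, M. Larkin, I. Mirebeau, W. D. Wu, K. Kojima, G. M. Luke, B. Nachumi and Y. J. Uemura, *Muon Spin Relaxation Study of Reentrant Spin Glasses: Amorphous-Fe$_{1-x}$Mn$_x$*, arXiv preprint (1997).

[8] D. H. Ryan, J. M. Cadogan and J. van Lierop, Phys. Rev. B **61**, 6816 (2000).

[9] P. Lopatto, arXiv:2604.11921.

[10] H.-B. Chen and V. Issa, arXiv:2603.12034.

[11] E. Bolthausen, *A Morita type proof of the replica-symmetric formula for SK* (2018); C. Brennecke and H.-T. Yau, J. Math. Phys. **63**, 073302 (2022).

[12] D. C. Mattis, Phys. Lett. A **56**, 421 (1976); J. M. Luttinger, Phys. Rev. Lett. **37**, 778 (1976).

[13] W. M. Saslow and G. Parker, Phys. Rev. Lett. **56**, 1074 (1986).

[14] W. F. Brown, Phys. Rev. **130**, 1677 (1963).

[15] D. Luna, Ann. Inst. Fourier **26**, 33 (1976). An analytic function invariant under a compact linear group is an analytic function of the generating polynomial invariants.

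[16] M. Kearns and L. Saul, Proc. 14th Conf. on Uncertainty in Artificial Intelligence (1998).

[17] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[18] B. I. Halperin, Phys. Rev. B **8**, 4437 (1973).

[19] D. Achlioptas and A. Coja-Oghlan, Proc. 49th IEEE FOCS (2008); F. Krzakala and L. Zdeborová, Phys. Rev. Lett. **102**, 238701 (2009).

[20] L. A. Pastur, Theor. Math. Phys. **10**, 67 (1972).

[21] J. Baik, G. Ben Arous and S. Péché, Ann. Probab. **33**, 1643 (2005).

[22] M. Aizenman, J. L. Lebowitz and D. Ruelle, Commun. Math. Phys. **112**, 3 (1987).
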